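\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[Lemma]{Remark}
\newtheorem*{MT}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Periodic Solutions by Contraction]{Small Amplitude Periodic Solutions of Klein-Gordon Equations by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.~Lu's theorem on small solutions of $u_{tt}=u_{xx}-u+f(u)$ that are periodic in time and, on a longer scale, in space. The Nash-Moser iteration is replaced by one contraction in a space of Fourier series, and the normal form transformations by one contraction in a space of polynomials. The solutions are real analytic and the bound on the resonance set is improved. We also correct the printed form of the exponential estimate.
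\end{abstract}

\maketitle

\section{Introduction}\label{In}
Consider the Klein-Gordon equation
\begin{equation}\label{KG}
u_{tt}=u_{xx}-u+f(u),\qquad x\in\R,
\end{equation}
where $f$ is odd and analytic and begins with a cubic term. Put $\om=\sqrt{1+\ep^2}$. A modulated oscillation $\ep\,p(\ep\om x)\sin\om t$ solves \eqref{KG} to leading order when $p$ solves a Duffing equation. Lu \cite{Lu} showed that each non-degenerate periodic $p$ gives rise, for most small $\ep$, to an exact doubly periodic solution, which is described by a planar system up to an exponentially small error. The purpose of this paper is to prove that theorem by elementary means. The statement is at the end of Section \ref{SM}. Its exponential estimate contains a term of size $\ep^2$ that is present in the construction of \cite{Lu} but missing from the statement printed there. Remark \ref{correction} shows that this term is necessary.

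The obstacle is a small divisor problem: the inverse of the linear part loses a fraction of a derivative. Our strategy is to use a norm that asks for $1/5$ of a derivative less on the Fourier modes with small divisors, called singular, than on the other modes. On the other modes the inverse gains half a derivative, which is more than is needed. On the singular modes the nonlinear term gains $1/5$ of a derivative once its diagonal part is subtracted. Indeed, any other mode acting on a singular mode is either non-singular, hence better controlled, or far away. This gain exceeds the loss, so Banach's fixed point theorem applies.

Periodic solutions of wave equations with a rational ratio of periods can be found by variational methods, see Rabinowitz \cite{R78}. For irrational ratios, Lidskii-Shulman \cite{LS} and Bambusi-Paleari \cite{BP} avoided small divisors by restricting to a set of frequencies of measure zero. Sets of positive measure were reached by KAM theory \cite{K87,W90}, by Newton and Nash-Moser schemes \cite{CW,BB}, which is the route taken in \cite{Lu}, and by Lindstedt series \cite{GMP}. Delort \cite{D} replaced the Nash-Moser scheme, for Schr\"odinger equations, by a paradifferential conjugation followed by a classical iteration; see \cite{CLG} for beam equations. Alazard and Shao \cite{AS1,AS2} used paradifferential calculus to reduce several KAM problems to standard fixed point theorems. We know of no proof of Lu's theorem other than the original one.

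Our method borrows from these works. The scaling and the splitting of the equation are those of \cite{Lu}. The separation of singular modes is central in \cite{CW}, and our two non-resonance conditions are modelled on those of Berti and Bolle \cite{BB}. Moving the diagonal part into the divisors is the renormalization of frequencies used in \cite{GMP}. The principle that a smoothing remainder can pay for small divisors is that of \cite{D,AS1,AS2}, and in \cite{AS2} the inverse is also extended to resonant parameters before a fixed point is taken. Norms that depend on the distance to the characteristic set are familiar from Bourgain \cite{B93}. What we add is a norm for which the smoothing follows from the chain rule and one convolution inequality. We need no conjugation, tame estimate or paradifferential calculus. No linearized wave operator is inverted, and parameters are not removed inductively.

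Exponential estimates for slow manifolds are usually proved by about $1/\ep$ changes of variables on shrinking domains \cite{N84,KW,Lu}. We solve the equation modulo a high power of the slow variable instead. This is a variant of the bounded derivative principle of Kreiss \cite{Kr} and of the zero derivative principle of \cite{GKKZ}. Apart from Cauchy's estimates, the paper uses only the contraction principle, the implicit function theorem and the Fredholm alternative.

Section \ref{SM} contains the scaling and the statement. Section \ref{T} constructs the slow manifold, and Section \ref{proof} proves the theorem.

\section{Set Up and Main Result}\label{SM}
We make the same assumption on the real function $f$ as in \cite{Lu}:
\begin{enumerate}
\item[(A)] $f$ is odd and analytic near $0$, with $f'(0)=0$ and $f'''(0)\ne0$.
\end{enumerate}
The parameter $\ep$ is always small. The letters $C,c$ denote positive constants that are independent of $\ep$ and may change from line to line.

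Let $B$ be the Banach algebra of functions $h=\sum_kh_ke^{ik\theta}$ with $|h|_B=\sum_k|h_k|<\infty$. This norm dominates the $C^0$ norm. For odd $h$ put
\[Ph=\frac1\pi\int_{-\pi}^{\pi}h\sin\theta\,d\theta,\qquad Qh=h-(Ph)\sin\theta,\qquad J=\p_\theta^2+1.\]
Then $|h|_B=|Ph|+|Qh|_B$ and $|J^{-1}Qh|_B\le\frac13|Qh|_B$.

Substitute $u=\ep U(\tau,\theta)$, with $\tau=\ep\om x$ and $\theta=\om t$. Since $\ep^{-2}\om^{-2}=\ep^{-2}-\om^{-2}$, equation \eqref{KG} becomes
\begin{equation}\label{U}
-U_{\tau\tau}+\ep^{-2}JU=g_\ep(U),\qquad g_\ep(U):=\om^{-2}\big(U+\ep^{-3}f(\ep U)\big).
\end{equation}
By (A), $g_\ep(U)$ is a power series in $(U,\ep^2)$, and $g_0(U)=U+\frac16f'''(0)U^3$. Estimating the series term by term gives the following fact.
\begin{enumerate}
\item[(G)] On the ball of radius $L$ in a commutative Banach algebra with unit, and for small $\ep$, the maps $g_\ep(U)$ and $g_\ep'(U)$ are analytic, bounded and Lipschitz in $(U,\ep^2)$. The constants and the range of $\ep$ depend only on $f$ and $L$.
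\end{enumerate}
We look for $U$ odd in $\theta$ and write $U=v(\tau)\sin\theta+w$, where $v=PU$ and $w=QU$. Then \eqref{U} is the system
\begin{align}
-v''&=Pg_\ep(v\sin\theta+w),\label{v}\\
-w_{\tau\tau}+\ep^{-2}Jw&=Qg_\ep(v\sin\theta+w).\label{w}
\end{align}
For $w=0$ and $\ep=0$, equation \eqref{v} reads
\begin{equation}\label{limit}
p''+p+\tfrac18f'''(0)p^3=0.
\end{equation}
A solution $p$ of period $T$ is called non-degenerate if
\begin{enumerate}
\item[(ND)] every $T$-periodic solution of $h''+h+\frac38f'''(0)p^2h=0$ is a multiple of $p'$.
\end{enumerate}
For nonconstant $p$ this says that the eigenvalue $1$ of the monodromy matrix has geometric multiplicity one. We place the origin of $\tau$ at a critical point of $p$, so that $p$ is even.

Put $K=1+\max(|p|+|p'|)$ and $D_K=\{\xi\in\mathbb C^2:|\xi_0|+|\xi_1|<K\}$. In Section \ref{T} we construct, for all small $\ep$, a holomorphic map $W_\ep:D_K\to B$ of size $O(\ep^2)$ that depends only on $f$, $K$ and $\ep$. Its graph $w=W_\ep(v,v')$ is the slow manifold of \eqref{v}--\eqref{w}, and the motion on it is given by the planar equation
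\begin{equation}\label{planar}
q''+Pg_\ep\big(q\sin\theta+W_\ep(q,q')\big)=0.
\end{equation}

\begin{MT}
Assume (A), and let $p$ be a non-degenerate solution of \eqref{limit} with period $T$, normalized to be even. There are $\ep_0,C,c>0$ and a set $R\subset(0,\ep_0)$ with
\begin{equation}\label{measure}
|R\cap(0,\delta)|\le C\delta^2\qquad(0<\delta\le\ep_0)
\end{equation}
such that the following holds for $\ep\in(0,\ep_0)\setminus R$. Equation \eqref{KG} has a real analytic solution $u=\ep U(\ep\om x,\om t)$, even in $x$ and odd in $t$, with
\begin{equation}\label{periods}
u\Big(x,t+\frac{2\pi}{\om}\Big)=u(x,t)=u\Big(x+\frac{T}{\ep\om},t\Big),\qquad\|u\|_{C^0}\le C\ep.
\end{equation}
With $v=PU$, one has
\begin{equation}\label{exp}
\big\|QU(\tau,\cdot)-W_\ep(v(\tau),v'(\tau))\big\|_{C^0}\le Ce^{-c/\ep}\qquad(\tau\in\R).
\end{equation}
Moreover, \eqref{planar} has a $T$-periodic solution $p_\ep$ such that
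\begin{equation}\label{orbit}
\|v-p_\ep\|_{C^2}\le Ce^{-c/\ep},\qquad\|p_\ep-p\|_{C^2}\le C\ep^2.
\end{equation}
In particular $u=\ep\,p(\ep\om x)\sin\om t+O(\ep^3)$ uniformly on $\R^2$.
\end{MT}

The bound for the resonance set in \cite[Lemma 4.4]{Lu} is $O(\ep_0^{\,l-1})$ with $2<l<3$, so \eqref{measure} is stronger.

\begin{rem}\label{correction}
In \cite{Lu}, estimate \eqref{exp} is printed without $W_\ep$. The quantity estimated in the proof there is the fast variable after the normal form transformations, which is denoted by the same letter $w$. In the original variables that estimate is \eqref{exp}; see Remark \ref{unique}.

Read literally, the printed statement is satisfied by $u\equiv0$, but it fails for the solutions it is meant to describe. To see this, let $p\not\equiv0$, and let $U$ be solutions of \eqref{U} with periods $T$ and $2\pi$, odd in $\theta$, that converge uniformly to $p\sin\theta$ along a sequence $\ep\to0$. Multiply \eqref{U} by $\psi=p(\tau)\sin3\theta$ and integrate by parts. Since $J\psi=-8\psi$,
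\[\frac8{\ep^2}\iint(QU)\psi=-\iint\big(U\psi_{\tau\tau}+g_\ep(U)\psi\big)\longrightarrow\frac{\pi f'''(0)}{24}\int_0^Tp^4\,d\tau\ne0.\]
Hence $\|QU\|_{C^0}\ge c\ep^2$, and $W_\ep$ cannot be omitted.
\end{rem}

\section{Truncated Taylor Series}\label{T}
This section is local in $\tau$ and involves no small divisors. We write $z$ for the complexified variable $\tau$. A function $U$ depending on $\ep$ is called \emph{slow} if there are $b,M>0$, independent of $\ep$, such that $U$ is a holomorphic map from $\{|z|<b\}$ to the odd functions in $B$ and
\[|U|_B\le M,\qquad|E|_B\le Me^{-b/\ep},\qquad\text{where }E:=-U_{zz}+\ep^{-2}JU-g_\ep(U).\]
The \emph{data} of $U$ are the pair $(PU(0),PU_z(0))$.

\begin{prop}\label{slow}
For small $\ep$ there is a holomorphic map $W_\ep:D_K\to B$, real for real $\xi$ and even in $\xi_1$, with $|W_\ep|_B\le C\ep^2$ and the following properties.
\begin{enumerate}
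\item[(a)] For each $\xi\in D_K$ there is a slow function $U^\xi$ with data $\xi$ and $QU^\xi(0)=W_\ep(\xi)$. Its constants $b,M$ do not depend on $\xi$.
\item[(b)] Every slow function $U$ with data $\xi\in D_K$ satisfies
\[|QU(0)-W_\ep(\xi)|_B\le Ce^{-c/\ep},\]
where $C,c$ depend only on $f$, $K$ and the constants $b,M$ of $U$.
\end{enumerate}
\end{prop}
\begin{proof}
Given $0<r\le1$, let $\ep\le r/2$ and $n=\lfloor r/\ep\rfloor$. The polynomials $h=\sum_{i\le n}h_iz^i$ with coefficients in $B$, multiplied modulo $z^{n+1}$, form a Banach algebra with norm $\|h\|=\sum_i|h_i|_Br^i$. Let $Ih=\int_0^zh$, taken modulo $z^{n+1}$. Then
\[\|I\|\le r,\qquad\|\p_z\|\le n/r\le1/\ep.\]
On polynomials with coefficients odd in $\theta$, define
\[\Phi_\xi(U)=\big(\xi_0+\xi_1z-I^2Pg_\ep(U)\big)\sin\theta+\ep^2J^{-1}Q\big(U_{zz}+g_\ep(U)\big).\]
Let $L\ge2K$. By (G), the Lipschitz constant of $\Phi_\xi$ on $\{\|U\|\le L\}$ is at most $\frac13+C_L(r^2+\ep^2)$. This is at most $\frac12$ if $r$ is small in terms of $L$. Since $\|\Phi_\xi(0)\|\le K$, the map $\Phi_\xi$ is then a contraction of that ball.

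(a) Take $L=2K$ and fix such an $r$. Let $U^\xi$ be the fixed point, whose data are $\xi$, and define $W_\ep(\xi)=QU^\xi(0)$. The iterates of $\Phi_\xi$ starting at $0$ converge uniformly in $\xi$, so $W_\ep$ is holomorphic and is real for real $\xi$. The symmetry $z\mapsto-z$ shows that it is even in $\xi_1$. From $\|QU^\xi\|\le\frac13\|QU^\xi\|+C\ep^2$ we get $|W_\ep|_B\le C\ep^2$.

Now regard $U^\xi$ as a function of $z$. By the fixed point equation, the $P$ and $Q$ components of $-U^\xi_{zz}+\ep^{-2}JU^\xi$ are the Taylor polynomials of $Pg_\ep(U^\xi)$ and $Qg_\ep(U^\xi)$, of degrees $n-2$ and $n$ respectively. So $E$ is bounded by $C$ on $|z|\le r$ and is $O(z^{n-1})$ at the origin. The Schwarz lemma gives $|E|_B\le C2^{-n}$ on $|z|\le r/2$. Thus $U^\xi$ is slow.

(b) By (a), it suffices to compare two slow functions with the same data $\xi$ and common constants $b,M$. Take $L=2\max(K,M)$ and a new $r<b/2$ that is small in terms of this $L$. Let $U=\sum_iU_iz^i$ be either function, and let a bar denote the Taylor polynomial of degree $n$. Cauchy's estimate on $|z|=2r$ gives
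\[|U_i|_B\le M(2r)^{-i},\qquad\|\bar U\|\le2M\le L,\qquad\|\bar E\|\le2Me^{-b/\ep}.\]
Comparing Taylor coefficients in the definition of $E$, we find
\[\bar U-\Phi_\xi(\bar U)=-(I^2P\bar E)\sin\theta+\ep^2J^{-1}Q\Big(\bar E+\p_z^2\big(U_{n+1}z^{n+1}+U_{n+2}z^{n+2}\big)\Big).\]
Since $\ep(n+2)\le2r$, the right side has norm at most $C(e^{-b/\ep}+2^{-n})\le Ce^{-c/\ep}$. Both Taylor polynomials therefore lie within $2Ce^{-c/\ep}$ of the fixed point of $\Phi_\xi$. Comparing their constant terms proves (b).
\end{proof}

\begin{rem}\label{unique}
Small translates of a slow function are slow. So (b) shows that $U^\xi$ stays exponentially close to the graph of $W_\ep$ on an interval independent of $\ep$; in this sense the graph is almost invariant. Conversely, let $\widetilde W_\ep$ be any uniformly bounded holomorphic map whose graph is invariant for \eqref{v}--\eqref{w} up to an error $O(e^{-c/\ep})$. The zero set of the transformed fast variable in \cite[Section 3]{Lu} is such a graph. If $q$ solves \eqref{planar} with $\widetilde W_\ep$ in place of $W_\ep$, then $q\sin\theta+\widetilde W_\ep(q,q')$ is slow. By (b), $\widetilde W_\ep-W_\ep=O(e^{-c/\ep})$ on compact subsets of the common domain. Hence \eqref{exp} does not depend on which construction of the slow manifold is used.
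\end{rem}

\section{Proof}\label{proof}
We first solve \eqref{v} for $v$ in terms of $w$. In subsection \ref{singular} we split the right side of \eqref{w} into a diagonal part and a remainder that is smoothing on the singular modes. In subsection \ref{contraction} we solve \eqref{w} with its divisors cut off, and show that the cutoff has no effect for most $\ep$. The last subsection derives the exponential estimates.

\subsection{Function Space $A_\rho$ and Solution of the $v$-equation}
Put $\nu=2\pi/T$ and $\jb j=1+|j|$. Let $A_\rho$ be the space of real functions $h=\sum_{j,k\in\Z}h_{jk}e^{i(\nu j\tau+k\theta)}$ that are even in $\tau$ and satisfy
\begin{equation}\label{norm}
\|h\|_\rho:=\sum_{j,k}\jb j\,e^{\rho(|j|+|k|)}|h_{jk}|<\infty.
\end{equation}
It is a Banach algebra because $\jb{j+j'}\le\jb j\jb{j'}$. We write $QA_\rho$ for the subspace of functions that are odd in $\theta$ and have $Ph=0$. Since $p$ is analytic, we can fix $\rho_0>0$ with $p\in A_{\rho_0}$. From now on $\rho$ is either $0$ or $\rho_0$. The value $\rho=0$ serves only to compare different values of $\ep$.

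\begin{Lemma}\label{vlemma}
There is $r_1>0$ such that, for small $\ep\ge0$ and $w\in QA_\rho$ with $\|w\|_\rho\le r_1$, equation \eqref{v} has an even $T$-periodic solution $v=v(w,\ep)$, with $v(0,0)=p$. It is the same for both values of $\rho$. The functions $v$ and $v''$ are bounded and Lipschitz in $(w,\ep^2)$ for the norm $\|\cdot\|_\rho$.
\end{Lemma}
\begin{proof}
On the functions in $A_\rho$ that depend only on $\tau$, write \eqref{v} as
\[v-(1-\p_\tau^2)^{-1}\big(v+Pg_\ep(v\sin\theta+w)\big)=0.\]
At $(v,w,\ep)=(p,0,0)$, the derivative in $v$ is the identity minus a compact operator. By (ND), an element of its kernel is a multiple of $p'$. It is then both even and odd, so it vanishes. The derivative is invertible by the Fredholm alternative, and the implicit function theorem gives $v$. Local uniqueness in $A_0$ shows that $v$ does not depend on $\rho$. The claim about $v''$ follows from \eqref{v} and (G).
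\end{proof}
From now on $U$ stands for $v(w,\ep)\sin\theta+w$.

\subsection{Singular Set $S$ and Bounds on the Remainder $N$}\label{singular}
Put $\kappa=1/(\nu\ep)$, which is large, and $\Omega_k=\sqrt{k^2-1}$. Equation \eqref{w} says that
\begin{equation}\label{Fourier}
\lambda_{jk}w_{jk}=g_\ep(U)_{jk}\qquad(j\in\Z,\ |k|\ge2),
\end{equation}
where $\lambda_{jk}=\nu^2j^2-\ep^{-2}(k^2-1)=\nu^2(j^2-\kappa^2\Omega_k^2)$. Define the singular set
\[S=S(\ep)=\big\{(j,k)\in\Z^2:\ |k|\ge2,\ \big||j|-\kappa\Omega_k\big|\le\jb j^{-1/2}\big\}.\]
Using $\frac{\sqrt3}2|k|\le\Omega_k\le|k|$ and factoring $\lambda_{jk}$, we get, for $|k|\ge2$,
\begin{align}
\kappa\le\tfrac12\kappa|k|\le|j|\le2\kappa|k|\qquad&\text{if }(j,k)\in S,\label{onS}\\
|\lambda_{jk}|\ge\nu^2(\jb j+\kappa)^{1/2}\qquad&\text{if }(j,k)\notin S.\label{offS}
\end{align}
Let $\mathcal D$ be the set of $\ep\in(0,\ep_0)$ such that
\begin{equation}\label{Dio}
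\dist(m\kappa,\Z)\ge(m\kappa)^{-2}\qquad\text{for all integers }m\ge1.
\end{equation}
The number $\ep_0$ will be decreased finitely many times.

\begin{Lemma}\label{sep}
Let $\ep\in\mathcal D$. If $(j,k),(j',k')\in S$ and $|j-j'|\le\jb j^{1/5}$, then $(j',k')=(j,\pm k)$.
\end{Lemma}
\begin{proof}
By symmetry we may assume $j>0$ and $k,k'\ge2$. Then $j\ge\kappa$ is large and $j'\ge j/2$, so
\[|j-j'-\kappa(\Omega_k-\Omega_{k'})|\le3j^{-1/2}<1.\]
If $k=k'$, this gives $j=j'$. Suppose that $m=|k-k'|\ge1$. Since $|\Omega_k-\Omega_{k'}|\ge m$, we get $\kappa\le m\kappa\le2j^{1/5}$. Also $0<k-\Omega_k<1/k$, so by \eqref{onS} both $k-\Omega_k$ and $k'-\Omega_{k'}$ lie in $(0,4\kappa/j)$. Together with \eqref{Dio}, this yields
\[\tfrac14j^{-2/5}\le\dist(m\kappa,\Z)\le3j^{-1/2}+4\kappa^2/j\le19j^{-1/2},\]
which is false for large $j$.
\end{proof}

Let $a=g_\ep'(U)$. For $|k|\ge2$ define
\[\mu_k=a_{0,0}-a_{0,2k},\qquad N_{jk}=g_\ep(U)_{jk}-\mu_kw_{jk},\]
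and put $N_{jk}=0$ for $|k|\le1$. Since $a$ is real and even in both variables, $\mu_k$ is real and even in $k$, and $N\in QA_\rho$. Equation \eqref{Fourier} becomes
\begin{equation}\label{renorm}
(\lambda_{jk}-\mu_k)w_{jk}=N_{jk}.
\end{equation}
Lemma \ref{vlemma}, (G) and the inequality $|\mu_k|\le\|a\|_0$ give the following.
\begin{enumerate}
\item[(L)] For $\|w\|_\rho\le r_1$, the functions $a,N\in A_\rho$ and the numbers $\mu_k$ are bounded and Lipschitz in $(w,\ep^2)$, uniformly in $k$.
\end{enumerate}

For $\Lambda\subset\Z^2$, let $\|h\|_{\rho,\Lambda}$ be the sum \eqref{norm} with each term indexed by $\Lambda$ multiplied by $\jb j^{1/5}$. We measure $w$ with $\Lambda=S^c=\Z^2\setminus S$, and $N$ with $\Lambda=S$. Put
\[\mathcal B_\rho=\{w\in QA_\rho:\ \|w\|_{\rho,S^c}\le r_1\}.\]
The next lemma is the main step of the proof.

\begin{Lemma}\label{smooth}
The map $w\mapsto N$ is bounded and Lipschitz on $\mathcal B_\rho$, from the norm $\|\cdot\|_{\rho,S^c}$ to the norm $\|\cdot\|_{\rho,S}$, uniformly in $\ep\in\mathcal D$.
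\end{Lemma}
\begin{proof}
The terms outside $S$ are covered by (L), so let $(j,k)\in S$. The chain rule $\p_\tau g_\ep(U)=aU_\tau$ reads
\[j\,g_\ep(U)_{jk}=\sum_{j',k'}a_{j-j',k-k'}\,j'U_{j'k'}.\]
Since $U_{j,-k}=-U_{jk}$, the two terms with $(j',k')=(j,\pm k)$ add up to $j\mu_kw_{jk}$. Hence
\[jN_{jk}=\Gamma_{jk}(a,U):=\sum_{(j',k')\ne(j,\pm k)}a_{j-j',k-k'}\,j'U_{j'k'}.\]
Every term of this sum satisfies
\[\jb j^{1/5}\le\begin{cases}\jb{j-j'}&\text{if }(j',k')\in S,\\ \jb{j-j'}\jb{j'}^{1/5}&\text{if }(j',k')\notin S.\end{cases}\]
The first case is Lemma \ref{sep}, and the second follows from $\jb j\le\jb{j-j'}\jb{j'}$. Summing, and using $\jb j\le2|j|$ on $S$, we obtain for arbitrary $a$ and $U$
\[\sum_{(j,k)\in S}\jb j^{6/5}e^{\rho(|j|+|k|)}\frac{|\Gamma_{jk}(a,U)|}{|j|}\le2\,\|a\|_\rho\,\|U\|_{\rho,S^c}.\]
By (L), $a$ is bounded and Lipschitz in $w$ for the norm $\|\cdot\|_\rho$. By Lemma \ref{vlemma}, so is $U$ for the norm $\|\cdot\|_{\rho,S^c}$, because $\|v\sin\theta\|_{\rho,S^c}\le C(\|v\|_\rho+\|v''\|_\rho)$. Since $\Gamma$ is bilinear, the lemma follows.
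\end{proof}

\subsection{The Contraction and the Resonance Set $R$}\label{contraction}
We cut off the function $1/s$ by setting
\[\phi_j(s)=\frac{s}{\max(s^2,\jb j^{-2/15})}.\]
This function is Lipschitz, equals $1/s$ for $|s|\ge\jb j^{-1/15}$, and satisfies $|\phi_j|+|\phi_j'|\le2\jb j^{2/15}$. In place of \eqref{renorm} we solve $w=\Psi_\ep(w)$, where
\[\Psi_\ep(w)_{jk}=\phi_j(\lambda_{jk}-\mu_k)\,N_{jk}\qquad(|k|\ge2)\]
and the other coefficients are zero. The multiplier is real and even in $j$ and in $k$, so $\Psi_\ep(w)$ is real, even in $\tau$ and odd in $\theta$.

\begin{prop}\label{fixed}
For $\ep\in\mathcal D$, the map $\Psi_\ep$ sends $\mathcal B_\rho$ into itself and has Lipschitz constant at most $\frac12$ for $\|\cdot\|_{\rho,S^c}$. Its fixed point $w_\ep$ is the same for both values of $\rho$, and $\|w_\ep\|_{\rho_0}\le C\ep^{1/15}$.
\end{prop}
\begin{proof}
On $S$ we have $\jb j^{2/15}\le\kappa^{-1/15}\jb j^{1/5}$ by \eqref{onS}. Outside $S$ we have $|\lambda_{jk}|\ge\nu^2\kappa^{3/10}\jb j^{1/5}$ by \eqref{offS}. So, for $\mu$ in a fixed bounded interval,
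\[(|\phi_j|+|\phi_j'|)(\lambda_{jk}-\mu)\le C\ep^{1/15}\begin{cases}\jb j^{1/5}&\text{if }(j,k)\in S,\\ \jb j^{-1/5}&\text{if }(j,k)\notin S.\end{cases}\]
These powers of $\jb j$ convert the weight of $\|\cdot\|_{\rho,S^c}$ into that of $\|\cdot\|_{\rho,S}$. If $\tilde N,\tilde\mu_k$ correspond to $\tilde w$, it follows that
\begin{align*}
\|\Psi_\ep(w)\|_{\rho,S^c}&\le C\ep^{1/15}\|N\|_{\rho,S},\\
\|\Psi_\ep(w)-\Psi_\ep(\tilde w)\|_{\rho,S^c}&\le C\ep^{1/15}\Big(\|N-\tilde N\|_{\rho,S}+\|\tilde N\|_{\rho,S}\sup_k|\mu_k-\tilde\mu_k|\Big).
\end{align*}
By Lemma \ref{smooth} and (L), both the size and the Lipschitz constant of $\Psi_\ep$ on $\mathcal B_\rho$ are $O(\ep^{1/15})$. The two fixed points agree because $\mathcal B_{\rho_0}\subset\mathcal B_0$.
\end{proof}

For $\ep\in\mathcal D$ let $d_{jk}(\ep)=\lambda_{jk}-\mu_k$, evaluated at $(w_\ep,\ep)$. The resonance set $R$ is the complement in $(0,\ep_0)$ of the set of $\ep\in\mathcal D$ such that
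\begin{equation}\label{Mel}
|d_{jk}(\ep)|\ge\jb j^{-1/15}\qquad\text{for all }j\in\Z,\ |k|\ge2.
\end{equation}
For $\ep\notin R$ the cutoff has no effect, so $w_\ep$ solves \eqref{renorm}, and hence \eqref{w}.

\begin{Lemma}\label{Rlemma}
The set $R$ satisfies \eqref{measure}.
\end{Lemma}
\begin{proof}
Let $\tilde\ep<\ep$ belong to $\mathcal D$, and put $\Delta=\tilde\ep^{-2}-\ep^{-2}$. Note that $\ep^2-\tilde\ep^2\le\ep\Delta$. We claim that
\begin{equation}\label{Lip}
\|w_\ep-w_{\tilde\ep}\|_0\le C\ep\Delta.
\end{equation}
Let $S$ and $\mathcal B_0$ be those of the parameter $\ep$. The function $\tilde w=w_{\tilde\ep}$ lies in $\mathcal B_0$, since $\|\tilde w\|_{0,S^c}\le C\|\tilde w\|_{\rho_0}\le C\ep^{1/15}$. By Proposition \ref{fixed},
\begin{equation}\label{compare}
\|w_\ep-\tilde w\|_{0,S^c}\le2\|\Psi_\ep(\tilde w)-\Psi_{\tilde\ep}(\tilde w)\|_{0,S^c}.
\end{equation}
Keep $\tilde w$ fixed and pass from $\ep$ to $\tilde\ep$. By (L), $N$ is bounded in $A_{\rho_0}$ and changes there by at most $C\Delta$, while $\lambda_{jk}-\mu_k$ changes by at most $Ck^2\Delta$. Between the two values of $\lambda_{jk}-\mu_k$ we have
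\[|\phi_j|+|\phi_j'|\le C\ep\jb j^2.\]
Indeed, if $|j|\le\kappa$, both values are below $-\nu^2\kappa^2$, and if $|j|>\kappa$, then $\jb j^{2/15}\le\jb j^2/\kappa$. So the right side of \eqref{compare} is at most
\[C\ep\Delta\,\sup_{j,k}\jb j^3k^2e^{-\rho_0(|j|+|k|)},\]
which proves \eqref{Lip}.

By \eqref{Lip} and (L), the values of $\mu_k$ at $(w_\ep,\ep)$ and $(w_{\tilde\ep},\tilde\ep)$ differ by at most $C\ep\Delta\le\Delta$. In particular $d_{jk}$ is continuous on the relatively closed set $\mathcal D$, so $R$ is open. If $\ep<\delta$, we also get
\[d_{jk}(\ep)-d_{jk}(\tilde\ep)\ge(k^2-2)\Delta\ge k^2\delta^{-3}(\ep-\tilde\ep).\]
Thus the set of $\ep\in\mathcal D\cap[\delta/2,\delta)$ at which \eqref{Mel} fails for a given $(j,k)$ has diameter at most $2\delta^3k^{-2}\jb j^{-1/15}$. At such an $\ep$ we have $(j,k)\in S(\ep)$ by \eqref{offS}, so $|j|\le C|k|/\delta$ by \eqref{onS}. The total measure of these sets is at most
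\[\sum_{|k|\ge2}\ \sum_{|j|\le C|k|/\delta}\frac{2\delta^3}{k^2\jb j^{1/15}}\le C\delta^{31/15}\sum_{k\ge2}k^{-16/15}\le C\delta^2.\]

It remains to count the failures of \eqref{Dio} for $\ep\in[\delta/2,\delta)$. For a given $m$, the corresponding values of $\kappa$ lie in at most $Cm/\delta$ intervals of length $C\delta^2m^{-3}$. Summing over $m$ gives measure $C\delta$ in $\kappa$, hence $C\delta^3$ in $\ep$. Therefore $|R\cap[\delta/2,\delta)|\le C\delta^2$, and a sum over dyadic intervals gives \eqref{measure}.
\end{proof}

\subsection{The Exponential Estimates}
Let $\ep\in(0,\ep_0)\setminus R$ and $v=v(w_\ep,\ep)$. The function $U=v\sin\theta+w_\ep$ solves \eqref{U} and is bounded in $A_{\rho_0}$. Hence $u=\ep U(\ep\om x,\om t)$ is a real analytic solution of \eqref{KG}, has the required parities and satisfies \eqref{periods}.

By Lemma \ref{vlemma} and Proposition \ref{fixed}, $\|v-p\|_{C^2}\le C\ep^{1/15}$, so $(v(\tau),v'(\tau))\in D_K$ for every real $\tau$. The map $z\mapsto U(\tau+z,\cdot)\in B$ is holomorphic and bounded by $\|U\|_{\rho_0}$ on $|z|<\rho_0/\nu$, and it has $E=0$. It is therefore slow, uniformly in $\tau$, and Proposition \ref{slow}(b) gives \eqref{exp}.

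To prove \eqref{orbit}, let $G_\ep(q)$ be the left side of \eqref{planar}, with $W_0=0$. Since $W_\ep$ is even in $\xi_1$, the map $G_\ep$ sends a small ball around $p$ in the even $T$-periodic $C^2$ functions into the even $T$-periodic $C^0$ functions. By (G) and Cauchy's estimate for $W_\ep$, both $G_\ep-G_0$ and its derivative are $O(\ep^2)$ on this ball. Moreover $G_0(p)=0$, and $DG_0(p)$ is invertible by the argument of Lemma \ref{vlemma}. On a smaller fixed ball, the map $q\mapsto q-DG_0(p)^{-1}G_\ep(q)$ is therefore a contraction with constant $\frac12$. Its fixed point $p_\ep$ solves \eqref{planar}, and every $q$ in that ball satisfies
\[\|q-p_\ep\|_{C^2}\le C\|G_\ep(q)\|_{C^0}.\]
For $q=p$ the right side is $O(\ep^2)$. For $q=v$ it is $O(e^{-c/\ep})$, by \eqref{v} and \eqref{exp}. This proves \eqref{orbit} and, with Lemma \ref{Rlemma}, the Main Theorem. \qed

\end{document}
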